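\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TD}{T^{\diamondsuit}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\diam}{\operatorname{diam}}
\begin{document}

\title{The braided Ptolemy-Thompson group has polynomial Dehn functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The braided Ptolemy-Thompson groups $T^*$ and $T^{\star}$ of Funar and Kapoudjian are known to be finitely presented, and of type $F_\infty$. We show that these finiteness properties hold with polynomial bounds. The Dehn function of both groups is $O(\ell^4\log^5\ell)$, and their $k$-dimensional Dehn function is $O(\ell^{k+3+\varepsilon})$ for every $k$ and every $\varepsilon>0$. We also show that the two groups are bi-Lipschitz equivalent.

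\vspace{0.2cm}
\noindent MSC Classification: 20 F 65, 20 F 36, 20 F 69, 57 M 07.

\noindent Keywords: Dehn function, Thompson group, band generators, asymptotic mapping class group.
\end{abstract}

\section*{Introduction}

In \cite{FK1}, L. Funar and C. Kapoudjian constructed two extensions $T^*$ and $T^{\star}$ of Thompson's group $T$ by the stable braid group, and proved that they are finitely presented. Both are asymptotic mapping class groups of a thickened trivalent tree, punctured at the vertices for $T^*$ and at the edges for $T^{\star}$. We keep the notation of the 2005 version of \cite{FK1}; later papers write $T^{\sharp}$ and $T^*$, respectively.

The quantitative form of finite presentability is a bound on the Dehn function, which counts the relations needed to reduce a trivial word of length $\ell$. The last section of \cite{FK1} predicts a quadratic bound. Since then, finite presentability has been strengthened in two ways. The group $T^{\star}$ is asynchronously combable (\cite{FK2}), which gives an exponential bound on its Dehn function (see \cite{Bri}). Both groups are of type $F_\infty$, by a theorem of A. Genevois, A. Lonjou and C. Urech (\cite{GLU}). Thus their higher Dehn functions $\delta^k$ and their homological filling functions $\FV^{k+1}$ are defined. We know of no subexponential bound for these functions in the literature, in any dimension.

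More is known without braids. The Dehn functions of $F$ and $T$ are quadratic, by V. Guba (\cite{Gu}) and M. Migliorini (\cite{Mi}). Recently J. Weis (\cite{We}) proved that the Higman-Thompson groups have polynomial filling functions in all dimensions. These results do not pass formally to $T^*$, since the kernel of $T^*\to T$ is not finitely generated.

We obtain polynomial bounds, of explicit degree, in every dimension.

\begin{theorem}\label{main}
Let $G$ be $T^*$ or $T^{\star}$.
\begin{enumerate}
\item The Dehn function of $G$ is $O(\ell^4\log^5\ell)$.
\item For every $k\geq1$ there is $c_k$ such that $\delta^k_G(\ell)$ and $\FV^{k+1}_G(\ell)$ are $O(\ell^{k+3}\log^{c_k}\ell)$.
\end{enumerate}
\end{theorem}

The quadratic conjecture itself is not settled here. In Section \ref{comments} we relate it to a question about ordinary braid groups.

The proof has three steps. First, we tie each puncture to the boundary of the surface. An element of $G$ then becomes a pair formed by a braid and a marked triangulation, and the generators of $G$ change the braid by band generators of Birman, Ko and Lee (\cite{BKL}). A connected cycle of size $\ell$ involves only $n=O(\ell)$ strands. Next, we deform all its triangulations to a single balanced one, where any band generator has length $O(\log n)$, and we fill the resulting cycle in $B_n$, at a cost polynomial in both $\ell$ and $n$. The filling so obtained has cells of diameter $O(\log\ell)$. Finally, we repeat the procedure inside each cell.

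Several ingredients come from earlier work. The indexing of strands by dyadic numbers goes back to Greenberg and Sergiescu (\cite{GrS}). The dictionary between flips and rotations of search trees is that of \cite{STT}, and restructuring a search tree so as to keep several nodes close together is a known device (\cite{DILO}). Lemma \ref{garside} is a quantitative form of the usual contraction of a Garside complex (\cite{Bra,CMW}). The last step is a variant of Gromov's subdivision argument for asymptotic cones (see \cite{Ri}).

The groups $T^*$ and $T^{\star}$ are not isomorphic (\cite{FK1}). We can treat them together because they have the same coordinates.

\begin{theorem}\label{bilip}
There is a bi-Lipschitz bijection between $T^*$ and $T^{\star}$.
\end{theorem}

When the braids are omitted, the argument proves the case $T$ of the theorem of Weis, with a degree which does not depend on the dimension.

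\begin{theorem}\label{unbraided}
For every $k\geq1$ there is $c_k$ such that $\FV^{k+1}_T(\ell)=O(\ell^2\log^{c_k}\ell)$.
\end{theorem}

\section{Infinite planar surfaces and coordinates on $T^*$ and $T^{\star}$}

\subsection{The groups}

Let $D$ be a planar thickening of the infinite trivalent tree. Its {\em canonical rigid structure} is the decomposition into hexagons given by one arc across each edge. The surface $D^*$ has a puncture inside each hexagon, and $D^{\star}$ has a puncture on each arc. The groups $T$, $T^*$ and $T^{\star}$ consist of the isotopy classes of orientation-preserving homeomorphisms of $D$, $D^*$ and $D^{\star}$ which send all but finitely many hexagons onto hexagons. We write $\diamondsuit$ for $*$ or $\star$.

We use the following facts from \cite{FK1}. There is an exact sequence
\[1\to B\to\TD\to T\to1,\]
where $B\cong B_\infty$ is the group of compactly supported braids. Fix an arc $e_0$ of the canonical structure. The group $T$ is generated by the rotation $\alpha$ of order $4$ of the union of the two hexagons adjacent to $e_0$, and the rotation $\beta$ of order $3$ of one of them. These have lifts $\alpha^{\diamondsuit}$ and $\beta^{\diamondsuit}$. The second preserves the canonical structure, and the first carries it to a structure which differs from it only in the arc $e_0$. The group $T^{\star}$ is generated by $\alpha^{\star},\beta^{\star}$. The group $T^*$ is generated by $\alpha^*,\beta^*$ and the half-twist $\sigma$ across $e_0$.

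\subsection{Triangulations}

Let $V$ be the set of non-negative dyadic numbers. A {\em chord} $[x,y]$ is a pair $x<y$ in $V$, pictured as a half-circle in the upper half-plane. The chords $[p2^s,(p+1)2^s]$, with $p,s\in\Z$ and $p\geq0$, form a triangulation $\tau_0$ whose dual tree is trivalent. We take $D$ to be the thickening of this tree. Its arcs correspond to the chords of $\tau_0$, and it has one boundary line $\partial_x$ for each $x\in V$.

By a {\em triangulation} we mean one obtained from $\tau_0$ by finitely many flips. A {\em mark} is an oriented chord of the triangulation. After orienting $e_0$, the map $g\mapsto(g\tau_0,ge_0)$ is a bijection from $T$ to the set of marked triangulations (see \cite{LS,FK2}). Right multiplication by $\alpha$ flips the marked chord, and $\alpha^2$ reverses it. Right multiplication by $\beta$ moves the mark around an adjacent triangle.

A triangle with vertices $x<y<z$ has {\em top side} $[x,z]$ and {\em key} $y$. In any triangulation, each chord is the top side of exactly one triangle, and each $y>0$ in $V$ is the key of exactly one triangle. Indeed this holds for $\tau_0$, and is preserved by flips: both triangulations of a quadrilateral $w<x<y<z$ have keys $x$ and $y$.

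A {\em polygon} $P$ of $\tau$, of {\em size} $m$, is a union of $m$ triangles which is connected in the dual tree. If its vertices are $v_0<\dots<v_{m+1}$, its top side is $[v_0,v_{m+1}]$ and the keys of its triangles are $v_1,\dots,v_m$.

\subsection{Tethers and the graph $X$}

Consider first $D^*$. Let $p_y$ be the puncture in the canonical hexagon with key $y$. Join it to $\partial_y$ by an arc in this hexagon, called its {\em tether}. The complement of the tethers is simply connected. The foot of the tether cuts $\partial_y$ into a left half, which meets the canonical arcs $[x,y]$, and a right half, which meets the canonical arcs $[y,z]$. We regard all of $\partial_0$ as a right half.

Given a triangulation $\tau$, draw its chords as disjoint arcs missing the tethers, with $[x,y]$ going from the right half of $\partial_x$ to the left half of $\partial_y$. In the half-plane picture, the tethers are short vertical segments. The hexagon with key $y$ then contains the puncture $p_y$ and no other. This defines a rigid structure $\rr(\tau)$, up to isotopy, which is canonical outside a compact set.

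For $D^{\star}$, push every canonical arc slightly upwards, off its puncture. Each hexagon now contains the puncture of its top side, and this identifies $D^{\star}$ with $D^*$. (A similar push, directed by a vertex of the tree, occurs in the published version of \cite{FK1} and in \cite{GLU}. Ours is directed by an end.) The same push applies to any rigid structure lying over a triangulation. It commutes with the action of $B$, and it is undone by pulling the top side of each hexagon onto the puncture of that hexagon. Thus $\rr(\tau)$ also defines a rigid structure on $D^{\star}$.

In both cases, for $g\in T$ let $\widehat g\in\TD$ be the lift of $g$ which carries the canonical structure to $\rr(g\tau_0)$. It exists and is unique by the Alexander trick, since a hexagon has at most one interior puncture.

For $0<i<j$ in $V$, let $a_{ij}\in B$ be the half-twist along the arc from $p_i$ to $p_j$ whose interior misses the tethers. If $i<j$ are the keys of the two triangles of $g\tau_0$ adjacent to $ge_0$, put $a(g)=a_{ij}$. This is the half-twist across the marked arc of $\rr(g\tau_0)$.

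\begin{definition}
The graph $X$ has vertex set $B\times T$. The vertex $(b,g)$ is joined to $(b,g\alpha)$, to $(b,g\beta)$ and, by a braid edge, to $(b\,a(g),g)$. We also write $(b,\tau,e)$ for $(b,g)$, where $\tau=g\tau_0$ and $e=ge_0$.
\end{definition}

We identify a graph with its vertex set, endowed with the path metric $d$. Theorem \ref{bilip} follows from the next statement.

\begin{proposition}\label{coord}
The map $(b,g)\mapsto b\widehat g$ is a bi-Lipschitz bijection $X\to\TD$.
\end{proposition}

\begin{proof}
It is bijective by the exact sequence. Clearly $\widehat{g\beta}=\widehat g\beta^{\diamondsuit}$. Let $O$ be the union of the two once-punctured hexagons of $\rr(g\tau_0)$ adjacent to the mark. The structure $\rr(g\alpha\tau_0)$ is obtained by changing the diagonal of $O$. In the case of $D^{\star}$, once the push is undone, only the diagonal and the top side of $O$ are affected.

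Pull back by $\widehat g$ the picture formed by $O$, its two tethers and its two diagonals. Up to isotopy, the result depends only on which of the four sides of the quadrilateral is the top side. Indeed, this choice determines the direction of the pushes and the boundary segment to which each puncture is tied. A tether is unique up to isotopy in its hexagon, and the tethers determine the new diagonal. Hence the elements
\[u(g)=\widehat g^{\,-1}\,\widehat{g\alpha},\qquad v(g)=\widehat g^{\,-1}a(g)\,\widehat g\]
take finitely many values. So the map is Lipschitz.

Conversely, the image of the canonical structure under $\widehat g\alpha^{\diamondsuit}$ (pushed, in the case of $D^{\star}$) differs from $\rr(g\alpha\tau_0)$ only in the diagonal of $O$. The two diagonals join the same boundary segments of the twice-punctured disk $O$, and both separate the punctures. They therefore differ by a power of the half-twist, so that
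\[\widehat g\alpha^{\diamondsuit}=a(g)^m\,\widehat{g\alpha}\]
for some $m\in\Z$. This says that $\alpha^{\diamondsuit}=v(g)^mu(g)$. As $v(g)$ has infinite order, $m$ takes finitely many values. Finally, in $T^*$ we have $\widehat g\sigma=a(g)^{\pm1}\widehat g$. Thus right multiplication by a generator of $\TD$ moves the points of $X$ a bounded distance.
\end{proof}

\begin{lemma}\label{dist}
There is a constant $C$ with the following property. Let $P$ be a polygon of size $m$ of both $\tau$ and $\tau'$, outside which they agree. Let the marks $e,e'$ be sides or diagonals of $P$, and let $i<j$ be keys of $P$. Then $(b,\tau,e)$ is joined to $(b,\tau',e')$ by a path of length at most $Cm$ without braid edges, and to $(ba_{ij},\tau,e)$ by a path of length at most $Cm$ with one braid edge.
\end{lemma}

\begin{proof}
Let $v_0<\dots<v_{m+1}$ be the vertices of $P$. Move the mark to $[v_0,v_1]$ in $O(m)$ steps. When the mark is at $[v_0,v]$, with $v\neq v_{m+1}$, consider the triangle $v_0<v<w$ above it. If $[v,w]$ is a side of $P$, move the mark to $[v_0,w]$. Otherwise flip $[v,w]$ and bring the mark back. Each operation takes a bounded number of steps. There are at most $m$ of each kind, since every flip adds a chord at $v_0$. We end with the fan at $v_0$, marked at the top side. Doing the same for $(\tau',e')$ proves the first claim.

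For the second, go to a triangulation of $P$ containing the triangles $v_0<i<j$ and $v_0<j<v_{m+1}$, marked at $[v_0,j]$. Cross the braid edge, and go back.
\end{proof}

\section{Filling functions}

\subsection{Chains at a given scale}

Let $Y$ be a connected graph. A {\em $p$-simplex} is a tuple $(x_0,\dots,x_p)$ of vertices. Let $C_*(Y)$ be the integral chain complex spanned by the simplices, in which a simplex with two equal consecutive entries is zero. The norm $\|c\|$ of a chain is the sum of the absolute values of its coefficients. A chain has {\em scale} $r$ if all its simplices have diameter at most $r$. A $0$-cycle is a $0$-chain whose coefficients add up to zero.

The {\em cone} $x*(x_0,\dots,x_p)=(x,x_0,\dots,x_p)$ satisfies $\partial(x*z)=z$ for every cycle $z$. For two maps $f,g$ on vertices, the {\em prism}
\[H(x_0,\dots,x_p)=\sum_{q=0}^p(-1)^q(fx_0,\dots,fx_q,gx_q,\dots,gx_p)\]
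satisfies $\partial Hz=gz-fz$ and $\|Hz\|\leq(p+1)\|z\|$ for every $p$-cycle $z$. It vanishes on a simplex on whose vertices $f=g$.

Grouping the simplices which share vertices splits a chain into {\em components}, with disjoint vertex sets. A component $c$ of a chain of scale $r$ has diameter at most $r\|c\|$. In positive degrees, the components of a cycle are cycles.

\begin{lemma}\label{cone}
Consider a family of simplices of dimension at most $k$ and diameter at most $r$, closed under taking faces. Let $f$ be a chain map from their span to $C_*(Y)$ which is the identity in degree $0$. Suppose that each $f(\omega)$ has norm at most $M$ and lies in the $s$-neighborhood of $\omega$. Then, for every $k$-cycle $z$ in this span, $z-fz$ bounds a chain of scale $r+2s$ and norm at most $C_kM\|z\|$, where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Put $H=0$ in degree $0$, and $H\omega=x_0*(\omega-f\omega-H\partial\omega)$ for $\omega=(x_0,\dots,x_p)$. By induction, the expression in parentheses is a cycle, $\partial H+H\partial=\mathrm{id}-f$, and $H\omega$ lies in the $s$-neighborhood of $\omega$ and has norm at most $C_pM$.
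\end{proof}

\subsection{From logarithmic scale to bounded scale}

In estimates involving $\log\ell$ we assume $\ell\geq2$. The letter $C$ denotes constants which may change from line to line.

\begin{proposition}\label{boot}
Let $e_1,e_2,\ldots\geq1$. Suppose that for all $k,r\geq1$ there is $C$ such that every $k$-cycle in $Y$ of scale $r$ and norm at most $\ell$ bounds a chain of scale $C\log\ell$ and norm at most $C\ell^{e_k}$. Then for each $k\geq1$ there is $c_k$ with the following property. For every $r$ there are $R$ and $C$ such that every such cycle bounds a chain of scale $R$ and norm at most $C\ell^{e_k}\log^{c_k}\ell$.
\end{proposition}

\begin{proof}
We use induction on $k$. We first construct a chain map $\theta:C_p(Y)\to C_p(Y)$, $p\leq k$, and numbers $\rho,q,C$ such that $\theta(\omega)$ has scale $\rho$, and such that both its norm and the distance from its vertices to $\omega$ are at most $C(1+\diam\omega)^q$.

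Take the identity in degree $0$, and send a $1$-simplex to a geodesic edge path. For $2\leq p\leq k$, the $(p-1)$-cycle $\theta(\partial\omega)$ has bounded scale and norm polynomial in $\diam\omega$. By the induction hypothesis it has a filling with the same two properties. Discard the components of this filling which contain no vertex of $\theta(\partial\omega)$; they are cycles. What remains lies within polynomial distance of $\omega$, and we call it $\theta(\omega)$.

Now fix $r$, and enlarge $\rho$ so that $\rho\geq r$. This does not affect $q$. Put $e=e_k$. Let $z$ be a $k$-cycle of scale $\rho$ and norm at most $\ell$. By hypothesis $z=\sum n_\omega\partial\omega$, with $\sum|n_\omega|\leq C\ell^e$ and $\diam\omega\leq C\log\ell$. Then
\[z=(z-\theta z)+\sum n_\omega\,\theta(\partial\omega).\]
By Lemma \ref{cone}, the first term bounds a chain of some fixed scale $R_0$ and norm at most $C\ell$. Each $\theta(\partial\omega)$ is a $k$-cycle of scale $\rho$ and norm at most $C\log^q\ell$.

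For $R\geq R_0$, let $F(\ell)\in[0,\infty]$ be the least number such that all $k$-cycles of scale $\rho$ and norm at most $\ell$ have fillings of scale $R$ and norm at most $F(\ell)$. We have shown that
\begin{equation}\label{rec}
F(\ell)\leq C\ell+C\ell^eF(C\log^q\ell),
\end{equation}
with $C$ independent of $R$. Choose $\ell_0$ such that, for $\ell>\ell_0$,
\[C\log^q\ell\leq\ell-1,\qquad C\ell+C\ell^e(C\log^q\ell)^{e+1}\leq\ell^{e+1}.\]
Take $R=\max(R_0,\rho\ell_0)$. For $\ell\leq\ell_0$, coning off each component gives $F(\ell)\leq\ell$. By (\ref{rec}) and induction, $F(\ell)\leq\ell^{e+1}$ for all $\ell$. Substituting this bound in (\ref{rec}) gives the claim, with $c_k=q(e+1)$.
\end{proof}

\subsection{Filling functions of groups}

Let $G$ be of type $F_\infty$, and let $E$ be the universal cover of a $K(G,1)$ with finite skeleta. Then $\FV^{k+1}_G(\ell)$ is the least $N$ such that every integral cellular $k$-cycle in $E$ of norm at most $\ell$ bounds a chain of norm at most $N$. The function $\delta^k_G$ is defined likewise with $k$-spheres and $(k+1)$-balls (\cite{AWP}), and $\delta^1_G$ is the Dehn function. For $k\geq2$, $\delta_G^k$ is bounded above by $\FV_G^{k+1}$, up to the usual equivalence of filling functions (see \cite{Yo} and the introduction of \cite{We}). The bounds of Theorem \ref{main} are invariant under this equivalence.

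\begin{lemma}\label{group}
If the conclusion of Proposition \ref{boot} holds for a Cayley graph of $G$, then $\FV_G^{k+1}(\ell)=O(\ell^{e_k}\log^{c_k}\ell)$.
\end{lemma}

\begin{proof}
The cellular complex $C_*(E)$ and the complex $C_*(G)$ are free $\Z G$-resolutions of $\Z$. Choose equivariant chain maps $f:C_*(E)\to C_*(G)$ and $g:C_*(G)\to C_*(E)$, and an equivariant $H$ with $gf-\mathrm{id}=\partial H+H\partial$. There are finitely many orbits of $k$-cells. So in degree $k$ the maps $f$ and $H$ are bounded, and $f$ takes values at some scale $r$. Similarly, $g$ is bounded on $(k+1)$-chains of scale $R$. If $z$ is a $k$-cycle in $E$ and $fz=\partial c$, then $z=\partial(gc-Hz)$, and the bound follows.
\end{proof}

\section{Fillings in the braid groups}

\subsection{Band generators}

The braid group $B_n$ is presented by the band generators $a_{ij}$, $1\leq i<j\leq n$, with the relations
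\begin{equation}\label{band}
a_{ij}a_{jk}=a_{jk}a_{ik}=a_{ik}a_{ij}\qquad(i<j<k),
\end{equation}
and the commutation of generators whose chords are disjoint and do not cross. We use the corresponding word metric. Let $|x|$ be the exponent sum of $x$. Write $x\preceq y$ if $x^{-1}y$ is a product of generators; in that case $d(x,y)=|y|-|x|$. For $A=\{i_1<\dots<i_s\}$ put $\gamma_A=a_{i_1i_2}\cdots a_{i_{s-1}i_s}$. Put $\gamma_j=\gamma_{\{1,\dots,j\}}$ and $\gamma=\gamma_n$, so that $\gamma_1=1$. We need the following properties of the dual Garside structure (\cite{BKL,Bra,Be}).

\begin{itemize}
\item[(G1)] The relation $\preceq$ is a left-invariant lattice order on $B_n$. We write $\wedge$ for the meet and $[u,v]$ for intervals.
\item[(G2)] Every generator lies in $[1,\gamma]$, and conjugation by $\gamma$ permutes the generators. In particular, right multiplication by $\gamma$ is an automorphism of the order.
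\item[(G3)] The map $\pi\mapsto\prod_{A\in\pi}\gamma_A$ is an isomorphism from the lattice of noncrossing partitions of $\{1,\dots,n\}$ onto $[1,\gamma]$. The meet of two partitions is their common refinement.
\end{itemize}

By (G2), a word $w$ of length at most $s$ satisfies $\gamma^{-s}\preceq w\preceq\gamma^s$. The generators with indices in a subset $A$ satisfy the relations of the braid group on $\#A$ strands. Hence, if $w$ involves only indices in $A$,
\begin{equation}\label{sandwich}
\gamma_A^{-s}\preceq w\preceq\gamma_A^{s}.
\end{equation}

\subsection{Two contractions}

\begin{definition}
A simplex $\omega=(x_0,\dots,x_p)$ of $B_n$ is monotone if $x_0\preceq\dots\preceq x_p$. Its interval is $I(\omega)=[x_0,x_p]$ and its span is $|x_p|-|x_0|$. It is a Garside simplex if moreover $x_p\preceq x_0\gamma$.
\end{definition}

Both properties pass to faces, and we apply the same terms to chains. If $\omega$ has span $s$, then all points of $I(\omega)$ are within distance $s$ of $x_0$, and $x_p\preceq x_0\gamma^s$.

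\begin{lemma}\label{garside}
Let $u\preceq v\preceq u\gamma^s$. Every Garside $p$-cycle $z$ in $[u,v]$ bounds a Garside chain in $[u,v]$ of norm at most $(p+1)s\|z\|$.
\end{lemma}

\begin{proof}
The maps $f_i(x)=x\wedge u\gamma^i$, $0\leq i\leq s$, preserve $[u,v]$ and the order, and $f_i\preceq f_{i+1}$. The map $f_0$ is constant and $f_s$ is the identity. For a Garside simplex $(x_0,\dots,x_p)$ we have
\[f_{i+1}(x_p)\preceq x_0\gamma\wedge u\gamma^{i+1}=f_i(x_0)\gamma.\]
So the prism from $f_i$ to $f_{i+1}$ consists of Garside simplices. Add up these $s$ prisms.
\end{proof}

A Garside simplex can have diameter $n-1$. The next lemma will serve to subdivide it.

\begin{lemma}\label{simple}
\begin{enumerate}
\item If $u\preceq x\preceq y\preceq u\gamma$, then
\[|x\wedge u\gamma_{j+1}|-|x\wedge u\gamma_j|\leq1,\qquad |y\wedge u\gamma_j|-|x\wedge u\gamma_j|\leq|y|-|x|.\]
\item Let $u\preceq v\preceq u\gamma$. Every monotone $p$-cycle $z$ in $[u,v]$ of span at most $s$ bounds a monotone chain in $[u,v]$ of span at most $s+1$ and norm at most $(p+1)n\|z\|$.
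\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $u=1$, and view $x$ and $y$ as partitions. By (G3), $|x\wedge\gamma_j|=j-N_j(x)$, where $N_j(x)$ is the number of blocks of $x$ which meet $\{1,\dots,j\}$. The first inequality holds because $N_{j+1}\geq N_j$. The partition $y$ arises from $x$ by merging two blocks $|y|-|x|$ times, and each merger lowers $N_j$ by at most one. This gives the second inequality.

The maps $x\mapsto x\wedge\gamma_j$, $1\leq j\leq n$, preserve $[1,v]$ and the order, and increase from a constant map to the identity. By the two inequalities, the prisms between consecutive maps have span at most $s+1$. Their sum fills $z$.
\end{proof}

\subsection{Bounds which are polynomial in the number of strands}

\begin{proposition}\label{braid}
For $k,r\geq1$ there is $C$, independent of $n$, such that every $k$-cycle $z$ in $B_n$ of scale $r$, whose vertex set has diameter at most $L$, bounds a chain of scale $C$ and norm at most $Cn^{k+1}(L+1)\|z\|$.
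\end{proposition}

\begin{proof}
All constants depend only on $k$ and $r$. The three chain maps constructed below are the identity in degree $0$.

{\it Step 1: a monotone cycle.} Let $\omega=(x_0,\dots,x_p)$ have diameter at most $r$, with $1\leq p\leq k$. Put $\mu=x_0\wedge\dots\wedge x_p$ and define inductively $\lambda(\omega)=\mu*\lambda(\partial\omega)$. Then $\lambda$ is a chain map. The chain $\lambda(\omega)$ is monotone, its norm is at most $(p+1)!$, and each of its vertices lies in some $[\mu,x_i]$.

Write each $x_0^{-1}x_i$ as a word of length at most $r$. Together these words involve a set $A$ of at most $2kr$ indices. By (\ref{sandwich}), $x_0\gamma_A^{-r}\preceq\mu$. Hence
\[|x_i|-|\mu|\leq r':=r(2kr+1).\]
So $z'=\lambda z$ is a monotone cycle of span at most $r'$ and norm at most $C\|z\|$. By Lemma \ref{cone}, $z-z'$ bounds a chain of scale $C$ and norm at most $C\|z\|$.

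{\it Step 2: two subdivisions.} For a monotone simplex $\omega$ of span at most $r'$ and dimension at most $k$, we define a Garside chain $\varphi(\omega)$ in $I(\omega)$, of norm at most $C$. By induction $\varphi(\partial\omega)$ is a Garside cycle in $I(\omega)$, and we let $\varphi(\omega)$ be the filling given by Lemma \ref{garside} with $s=r'$.

For a Garside simplex $\omega$ of dimension $p\leq k+1$, we define in the same way a monotone chain $\psi(\omega)$ in $I(\omega)$, by filling $\psi(\partial\omega)$ with Lemma \ref{simple}. By induction it has span at most $p$ and norm at most $Cn^p$.

Both $\varphi$ and $\psi$ are chain maps. The chain $\psi\varphi(\omega)$ lies in $I(\omega)$, hence within distance $r'$ of $\omega$. By Lemma \ref{cone}, $z'-\psi\varphi z'$ bounds a chain of scale $C$ and norm at most $Cn^k\|z\|$.

{\it Step 3: the filling.} Let $x$ be a vertex of $z$. The Garside cycle $\varphi z'$ lies within distance $s=L+C$ of $x$, hence in $[x\gamma^{-s},x\gamma^s]$. By Lemma \ref{garside} it bounds a Garside chain $c$ of norm at most $C(L+1)\|z\|$. Then $\psi c$ fills $\psi\varphi z'$. It has scale $k+1$ and norm at most $Cn^{k+1}(L+1)\|z\|$. The sum of the three chains fills $z$.
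\end{proof}

For the ordinary Dehn function we need disks instead of chains.

\begin{proposition}\label{braiddisk}
Let $b_0,\dots,b_L=b_0$ be a closed sequence in $B_n$ with $d(b_t,b_{t+1})\leq1$. Up to repetitions, it is read on the boundary of a disk diagram with at most $4L^2n^2$ faces, each with at most four sides, whose vertices are labeled in $B_n$ so that adjacent labels are at distance at most $1$.
\end{proposition}

\begin{proof}
Put $u=b_0\gamma^{-L}$. Label the vertex $(t,i)$ of a cylindrical grid by $b_t\wedge u\gamma^i$, for $0\leq i\leq2L$. The row $i=0$ is constant, and the row $i=2L$ is the given sequence. Suitably ordered, $b_t$ and $b_{t+1}$ form a Garside simplex. As in Lemma \ref{garside}, each square therefore splits into two Garside triangles. There are $4L^2$ triangles in all.

Subdivide each edge $x\preceq y$ by the points $y\wedge x\gamma_j$, $1\leq j\leq n$. On the boundary this only adds repetitions. Fill each triangle $x\preceq y\preceq w$ by the square grid with labels
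\[w\wedge y\gamma_i\wedge x\gamma_j,\qquad 1\leq i,j\leq n.\]
Its side $j=1$ is constant. Its sides $i=1$, $i=n$ and $j=n$ are the subdivided edges $xy$, $xw$ and $yw$. Adjacent labels are at distance at most $1$, by Lemma \ref{simple}(1) applied with $u=y$ and then with $u=x$. Collapsing the constant sides and the constant row gives the diagram.
\end{proof}

\section{Fillings in the graph $X$}

\subsection{Reduction to a finite polygon}

Let $Z$ be a connected subgraph of $X$ with $N$ vertices. For a polygon $\Pi$, let $B_\Pi\subset B$ be generated by the $a_{ij}$, where $i,j$ are keys of $\Pi$.

\begin{lemma}\label{support}
There is a polygon $\Pi$ of size $n$, with $2\leq n\leq N+1$, common to all the triangulations occurring in $Z$, such that these agree outside $\Pi$, all the marks are diagonals of $\Pi$, and all the braids lie in one coset $b_0B_\Pi$.
\end{lemma}

\begin{proof}
For one vertex, take the quadrilateral around the mark. Add the other vertices one at a time, along edges. An $\alpha$-edge or a braid edge requires no change of $\Pi$. A $\beta$-edge may move the mark to a side of $\Pi$. In that case add to $\Pi$ the triangle beyond this side.
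\end{proof}

Fix such a $\Pi$, and rename its vertices $0,1,\dots,n+1$ in increasing order. Its hexagons form a disk with $n$ punctures, which are tethered to the boundary in the order of their keys. The braid group of this disk embeds in $B$, and the $a_{ij}$ are its band generators. We choose the common direction of the half-twists so that the relations read as in (\ref{band}), and identify $B_\Pi$ with $B_n$. The projection
\[\mathrm{pr}:Z\to B_n,\qquad(b,\tau,e)\mapsto b_0^{-1}b,\]
sends each edge to an edge or to a point. Put $h=\lceil\log_2(n+1)\rceil$.

\subsection{Balanced triangulations}

Let $P$ be a polygon with vertices among $0,\dots,n+1$. For an integer $a$, let $\rho_P(a)$ be the least vertex of $P$ which is at least $a$, or the greatest vertex of $P$ if there is none. To each interval $[a,a']=[p2^s,(p+1)2^s]\subset[0,2^h]$, with $s\geq0$, associate the chord $[\rho_P(a),\rho_P(a')]$, if its ends are distinct.

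The interval $[0,2^h]$ gives the top side of $P$, and the intervals of length one give the other sides. When an interval is halved, either its chord passes unchanged to one half, or it forms a triangle with the chords of the two halves. So these chords triangulate $P$. We call this triangulation {\em balanced}. A descending path in its dual tree contains at most $h$ triangles.

For $x=(b,\tau,e)$ and a polygon $P\subset\Pi$ of $\tau$, let $\tau[P]$ be $\tau$ with the inside of $P$ replaced by the balanced triangulation. Let $x[P]$ be the vertex of $X$ with braid $b$ and triangulation $\tau[P]$, marked at the top side of $P$, oriented from left to right. It depends only on $b$, on $P$, and on the part of $\tau$ outside $P$.

\begin{lemma}\label{balanced}
There is an absolute constant $C$ such that:
\begin{enumerate}
\item If $P'\subset\Pi$ is obtained by adding one triangle of $\tau$ to $P$, then $x[P]$ and $x[P']$ are joined by a path of length at most $Ch$ without braid edges.
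\item If $i<j$ are keys of $P$, multiplying the braid of $x[P]$ on the right by $a_{ij}^{\pm1}$ moves this vertex a distance at most $Ch$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $v$ be the new vertex. If $\rho_{P'}(a)\neq v$, then $\rho_P(a)=\rho_{P'}(a)$. So every chord of $\tau[P']$ which is not in $\tau[P]$ is a diagonal of $P'$ ending at $v$.

Let $Q$ be the union of the triangles of $\tau[P']$ on the paths from the top triangle of $P'$ to the two sides of $P'$ at $v$. It has size at most $2h$, and it contains every triangle of $P'$ with vertex $v$. Thus all the chords just mentioned are diagonals of $Q$. It follows that $Q$ is a polygon of both triangulations, and that they agree outside $Q$. The top side of $P'$ is a side of $Q$. The top side of $P$ either equals it or joins the two neighbors of $v$ in $P'$, which are vertices of $Q$. Lemma \ref{dist} now applies to $Q$.

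2. Apply Lemma \ref{dist} to the union of the paths in $\tau[P]$ from the top triangle of $P$ to the triangles with keys $i$ and $j$.
\end{proof}

Let $\iota(b)$, for $b\in B_n$, be the vertex obtained from $x[\Pi]$ by replacing its braid with $b_0b$. This does not depend on $x\in Z$. By Lemma \ref{balanced}(2), the map $\iota:B_n\to X$ is $Ch$-Lipschitz.

\begin{proposition}\label{straight}
There is a finite sequence of maps $f_t:Z\to X$, going from the inclusion to $\iota\circ\mathrm{pr}$, such that, for an absolute constant $C$:
\begin{enumerate}
\item $d(f_tx,f_{t+1}x)\leq Ch$, and for each $x$ there are at most $n$ values of $t$ with $f_tx\neq f_{t+1}x$;
\item $d(f_tx,f_ty)\leq Ch$ whenever $x$ and $y$ are adjacent in $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
List all the chords with ends in $\{0,\dots,n+1\}$ as $c_1,\dots,c_M$, by non-decreasing length. Let $x=(b,\tau,e)\in Z$ and $0\leq t\leq2M$. Let $P_t(x)$ be the union of those triangles of $\tau$ in $\Pi$ whose top side $c_s$ satisfies one of the following conditions, chords being regarded as intervals:
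\[\text{(i) } c_s=e;\qquad\text{(ii) } c_s\supset e\text{ and }s\leq t;\qquad\text{(iii) } s>2M-t.\]
For $t\leq M$, this is an initial segment of the path from the triangle below $e$ to the top triangle of $\Pi$. For $t\geq M$, it contains with each triangle all those above it in $\Pi$. So $P_t(x)$ is always a polygon of $\tau$. It grows by at most one triangle at each step, from a single triangle to $\Pi$.

Put $f_{-1}(x)=x$ and $f_t(x)=x[P_t(x)]$. Then $f_0(x)$ differs from $x$ at most in the orientation of the mark, and $f_{2M}=\iota\circ\mathrm{pr}$. Lemma \ref{balanced}(1) gives the first property.

Let $y$ be adjacent to $x$ in $Z$, and let $Q\subset\Pi$ be the union of the quadrilaterals around their marks. It is a polygon of both triangulations, of size at most $3$, and they agree outside $Q$. Consider a triangle outside $Q$. It satisfies (i) for neither $x$ nor $y$. Its top side contains the mark of $x$ if and only if it contains the top side of $Q$, and likewise for $y$. Hence it lies in $P_t(x)$ if and only if it lies in $P_t(y)$. Therefore
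\[P:=P_t(x)\cup Q=P_t(y)\cup Q.\]
This is a polygon, as $Q$ shares a triangle with each of $P_t(x)$ and $P_t(y)$. By Lemma \ref{balanced}(1), $f_t(x)$ and $f_t(y)$ are within distance $Ch$ of $x[P]$ and $y[P]$, respectively. The last two vertices are equal, unless $xy$ is a braid edge. In that case their braids differ by $a_{ij}^{\pm1}$, where $i,j$ are the keys of $Q$, and Lemma \ref{balanced}(2) applies.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Identify $G$ with $X$ by Proposition \ref{coord}. Given a loop of length $\ell$ in the Cayley graph of $G$, replace its edges by paths of bounded length in $X$. Let $Z$ be the image of the resulting loop, which has length $L=O(\ell)$. Then $n=O(\ell)$ and $h=O(\log\ell)$.

The maps $f_t$ give an annulus of quadrilaterals, with sides of length $O(h)$, between this loop and its image under $\iota\circ\mathrm{pr}$. A quadrilateral in which neither vertex moves can be collapsed, and at most $2Ln$ remain. Fill the projected loop by Proposition \ref{braiddisk}, and apply $\iota$ to the labels. Altogether we have a disk diagram with $O(\ell^4)$ faces, in which adjacent labels are at distance $O(\log\ell)$. Joining adjacent labels by geodesics of the Cayley graph gives
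\[\delta^1_G(\ell)\leq C\ell+C\ell^4\,\delta^1_G(C\log\ell),\]
where the first term accounts for the initial replacement of edges. The function $\delta^1_G$ is finite because $G$ is finitely presented. As with (\ref{rec}), induction gives $\delta^1_G(\ell)=O(\ell^5)$, and substitution then gives $O(\ell^4\log^5\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We check the hypothesis of Proposition \ref{boot} for $X$, with $e_k=k+3$. Let $z$ be a $k$-cycle of scale $r$ and norm at most $\ell$. As $\ell^{k+3}$ is superadditive, we may assume that $z$ has one component. Join any two vertices of a simplex of $z$ by a geodesic, and let $Z$ be the union of these geodesics. Again $n=O(\ell)$ and $h=O(\log\ell)$, with constants depending on $k$ and $r$.

The sum of the prisms between the maps $f_t$ fills $\iota(\mathrm{pr}\,z)-z$ at scale $O(h)$. A simplex of $z$ contributes only when one of its vertices moves, so this sum has norm at most $(k+1)^2n\ell$. The cycle $\mathrm{pr}\,z$ has scale $r$, norm at most $\ell$ and diameter at most $r\ell$. By Proposition \ref{braid} it bounds a chain of bounded scale and norm $O(n^{k+1}\ell^2)$. The image of this chain under $\iota$ has scale $O(h)$. So $z$ has a filling of scale $O(\log\ell)$ and norm $O(\ell^{k+3})$.

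The conclusion of Proposition \ref{boot} thus holds for $X$, and for $G$ by Proposition \ref{coord}. The group $G$ is of type $F_\infty$ (\cite{GLU}), so Lemma \ref{group} gives the bound on $\FV_G^{k+1}$. The bound on $\delta_G^k$ follows for $k\geq2$, and the case $k=1$ is part (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbraided}]
The Cayley graph of $T$ is the subgraph $\{1\}\times T$ of $X$. When $Z$ lies in it, the proof of Proposition \ref{straight} uses no braid edges, and $\iota\circ\mathrm{pr}$ is constant. The prisms alone then fill $z$, at scale $O(\log\ell)$ and with norm $O(\ell^2)$. Since $T$ is of type $F_\infty$ (\cite{Bro}), Proposition \ref{boot} and Lemma \ref{group} apply with $e_k=2$.
\end{proof}

\section{Comments and open questions}\label{comments}

{\bf Finiteness properties.} The constructions above do not use the finiteness theorems of \cite{FK1} and \cite{GLU}, and they give another proof of these theorems for $T^*$ and $T^{\star}$. Every sufficiently long loop has been cut into shorter ones, which is finite presentability. Every $k$-cycle of scale $r$ bounds at a scale depending only on $k$ and $r$, which gives type $FP_\infty$ by Brown's criterion (\cite{Bro}).

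{\bf The quadratic conjecture.} The group $T^*$ contains $\Z^2$, so it is not hyperbolic and its Dehn function is at least quadratic (\cite{Bo}). Up to logarithms, the gap between the exponents $2$ and $4$ comes only from the factor $n^2$ in Proposition \ref{braiddisk}. Suppose that the band presentations of the groups $B_n$ had Dehn functions at most $C\ell^e$, with $e\geq2$ and $C$ independent of $n$. The proof of Theorem \ref{main}(1) would then give the bound $O(\ell^e\log^{e+1}\ell)$ for $T^*$.

In the other direction, a trivial band word of length $\ell$ involves at most $2\ell$ indices. After renumbering them, it is spelled by the braid edges of a loop of length $O(\ell\log\ell)$ in $X$, and a filling of this loop projects to $B$. So the conjecture of \cite{FK1} would imply that $O(\ell^2\log^2\ell)$ band relations reduce such a word, whatever the number of strands, if auxiliary strands are allowed. We do not know whether this is true.

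{\bf Other groups.} Do the braided Higman-Thompson groups of higher valence, defined in \cite{GLU}, satisfy similar bounds? For $T^*$ itself, can the degree in Theorem \ref{main}(2) be chosen independent of $k$, as it can for $T$?

\end{document}
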